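\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sw}{\mathsf{S}}
\newcommand{\id}{{\boldsymbol{1}}}
\newcommand{\kt}[1]{|#1\rangle}
\newcommand{\br}[1]{\langle #1|}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Recognizing all family and $CP$ symmetries of multi-Higgs potentials\\ with a single basis-independent check}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetry of a multi-Higgs potential can be hidden by the choice of basis. The existing basis-independent tests for the three-Higgs-doublet model (3HDM) treat one group at a time, use eigenvectors which are ambiguous at degenerate points, and depend on a list of groups whose completeness has remained open. We replace them with one check. Starting from the couplings, one builds the smallest real space of $9\times 9$ matrices closed under two products. We prove that, for every 3HDM potential, this space consists exactly of the tensors invariant under the full symmetry group, generalized $CP$ included. The proof assumes no classification. It shows that there are exactly 22 family groups and 31 full groups, which are told apart by a few integers. For $N$ doublets, the construction works if tensors with up to $2N^2+N+6$ pairs of indices are kept. This bound becomes linear in $N$ when the mass degeneracies are bounded, and linear growth is necessary.
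\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Models with $N$ Higgs doublets (NHDMs) have long served as a setting for $CP$ violation and flavor physics \cite{Lee,Weinberg}. Their predictions depend on the global symmetries of the scalar potential. Since the doublets can be mixed by any unitary matrix, these symmetries are usually not visible in the couplings.

For three doublets, the realizable abelian groups were found in \cite{FS,IKV} and the finite non-abelian ones in \cite{IV}. Basis-independent tests came first for the usual $CP$ symmetry \cite{Nishi}, and later \cite{INST} for the order-4 symmetry CP4 \cite{CP4}. They rely on relations among covariant objects, an approach set out in \cite{INT}. De Medeiros Varzielas and Ivanov \cite{VI} extended it to 18 non-trivial family groups. For each group they gave conditions on the eigenvectors of the matrix $\Lambda$, which describes the quartic potential as a quadratic form in the eight adjoint bilinears.

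\subsection{The remaining challenges}

These results leave three problems open.

The first is degeneracy. The checks of \cite{VI} ask whether eigenvectors with certain properties exist. Inside a degenerate eigenspace this is a non-linear search over a continuum, and non-abelian symmetries typically force such degeneracies.

The second is the list of groups. Three realizable groups are absent from \cite{VI}: $O(2)\times U(1)$, $U(1)\circ V_4$ and $U(1)^2\rtimes S_3$. Their history is reviewed by Kun\v{c}inas, Osland and Rebelo \cite{KOR}. These authors also carried out an extensive scan of groups, and noted that it does not prove completeness.

The third is the number of doublets. For general $N$, the available tests concern particular symmetries, such as the usual $CP$ \cite{PS1} and custodial symmetry \cite{PS2}, or work with the eigenvectors of the mass matrix \cite{FS}. Large degeneracies are treated in \cite{PS2} by numerical minimization. Polynomial invariants offer no easy alternative, as the size of the 3HDM invariant ring shows \cite{BR}.

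\subsection{Towards a single check}

All contractions of the couplings inherit the symmetry of the potential. Schrijver \cite{Schrijver} proved the converse for unitary groups: a non-degenerate graded algebra of tensors closed under contraction and hermitian conjugation consists of {\em all} tensors invariant under its stabilizer. His theorem allows arbitrarily many indices at intermediate steps, so it does not say when a computation may stop.

We show when to stop. For three doublets, one never needs a tensor larger than the quartic coupling itself (Theorem~1). This gives a check which needs only linear algebra, holds at every point of the parameter space, and proves the classification complete. It resembles the Weisfeiler--Leman closure of a graph \cite{WL}, which also uses two matrix products. For any $N$, we give an explicit bound on the number of indices (Theorem~2).

Section~\ref{sec-closure} defines the construction and states the 3HDM result. Sections~\ref{sec-abelian}--\ref{sec-3D} prove it, going from abelian groups to groups with triplets. Section~\ref{sec-N} treats arbitrary $N$. The more technical derivations are in the Appendices.

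\section{Closure formalism}\label{sec-closure}

\subsection{Tensors and their contractions}

We write the renormalizable potential of $N\ge2$ doublets as
\be
V=Y^a_b\,\phi_a^\dagger\phi_b+Z^{ab}_{cd}\,(\phi_a^\dagger\phi_c)(\phi_b^\dagger\phi_d)\,.
\ee
A tensor of {\em rank} $k$ has $k$ upper and $k$ lower indices and is an operator on $(\CC^N)^{\otimes k}$. These tensors form a space $\cT_k$ with the scalar product $\Tr (A^\dagger B)$. Both $Y$ and $Z$ are hermitian, and $Z$ commutes with the swap $\sw\kt{ab}=\kt{ba}$. With this convention, $V$ determines $Y$ and $Z$.

A family transformation acts as $T\mapsto U^{\otimes k}TU^{\dagger\otimes k}$ with $U\in U(N)$. A generalized $CP$ transformation acts as $T\mapsto U^{\otimes k}T^*U^{\dagger\otimes k}$. We denote by $G$ the group of family symmetries of $V$, and by $\hat G$ the full group, including $CP$ symmetries. Groups are taken modulo the overall phase and are compared up to basis changes. The invariant tensors form a complex space $\cT_k^G$ and a real space $\cT_k^{\hat G}$.

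A {\em contraction} of two tensors consists in taking their tensor product, summing over any pairs of an upper and a lower index, and reordering the remaining upper and lower indices. Fix a {\em width} $K\ge2$. The {\em closure} $\cR$ is the smallest family of real spaces $\cR_k\subseteq\cT_k$, $0\le k\le K$, which contains $1$, $\delta^a_b$, $Y$, $Z$, and every contraction of two members whose result has rank at most $K$. We also put $\cC_k=\cR_k+i\cR_k$.

To compute $\cR$, one contracts basis elements until the dimensions stop growing. The result is covariant under basis changes. We will repeatedly use the following properties.
\begin{itemize}
\item[(P1)] Contractions preserve invariance, so $\cR_k\subseteq\cT_k^{\hat G}$ and $\cC_k\subseteq\cT_k^G$. Conversely, a transformation which fixes every element of $\cR_2$ belongs to $\hat G$.
\item[(P2)] $\cR_k$ is closed under hermitian conjugation. It contains the spectral projectors of its hermitian elements, because they are real polynomials in those elements.
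\item[(P3)] $\cR_0$ is $\RR$ or $\CC$. If it is $\CC$, then $\cR=\cC$ and there is no $CP$ symmetry.
\item[(P4)] If there is a $CP$ symmetry and $\cC_k=\cT_k^G$, then $\cR_k=\cT_k^{\hat G}$. Indeed, this symmetry is an antilinear involution of $\cT_k^G$, so $\dim_\RR\cT_k^{\hat G}=\dim_\CC\cC_k\le\dim_\RR\cR_k$.
\end{itemize}

\subsection{The check for three doublets}

Until section~\ref{sec-N}, we take $N=3$ and $K=2$. A rank-2 tensor also acts on $3\times3$ matrices, by $\tilde T(M)^a_c=T^{ab}_{cd}M^d_b$. This map is self-adjoint if $T$ is hermitian and commutes with $\sw$. The block of $\tilde Z$ on traceless matrices is $\Lambda$, up to normalization. The two actions define two products,
\be
(AB)^{ab}_{cd}=A^{ab}_{ef}B^{ef}_{cd}\,,\qquad
(A\star B)^{ab}_{cd}=A^{ae}_{cf}B^{fb}_{ed}\,,\label{products}
\ee
which are the $s$- and $t$-channel one-loop contractions. Their units are $\id$ and $\sw$. The statement about projectors in (P2) applies to both.

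Multiplication by $\sw$ reorders indices, and $T\star\id=(\Tr_2T)\otimes\id$ gives the partial trace. Any contraction of width 2 is a combination of these operations with \eqref{products}, once a matrix $M$ is represented by $M\otimes\id$. Therefore
\be
\boxed{\begin{array}{c}\cR_2\ \mbox{is the smallest real space of $9\times9$ matrices which contains}\\
\id,\ \sw,\ Y\otimes\id,\ Z\ \mbox{and is closed under the two products \eqref{products},}\end{array}}\label{closure}
\ee
and $\cR_1=\Tr_2\cR_2$. Let $\cH$ be the space of hermitian matrices in $\cR_1$, and let $d_k=\dim_\CC\cC_k$.

We need a few standard tensors. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, define
\begin{align}
&e_i=\kt i\br i\,,\quad a_i=\kt j\br k\,,\quad b_i=\kt{ii}\big(\br{jk}+\br{kj}\big)\,,\quad c_i=\kt{jj}\br{kk}\,,\nonumber\\
&\Gamma=\sum_a\kt{aa}\br{aa}\,,\quad \tau=\sum_{a,b}\kt{aa}\br{bb}\,,\quad\Omega=c_1+c_2+c_3\,.
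\end{align}
The tensors $a_i$, $b_i$, $c_i$ represent the terms $\phi_j^\dagger\phi_k$, $(\phi_i^\dagger\phi_j)(\phi_i^\dagger\phi_k)$, $(\phi_j^\dagger\phi_k)^2$. We write $\Gamma_1=\Gamma$, and denote by $\Gamma_2$ the same tensor built on the Fourier basis. Three $CP$ transformations will appear:
\be
J_0:\phi_a\mapsto\phi_a^*\,,\qquad
J_4:\phi\mapsto(\phi_2^*,-\phi_1^*,i\phi_3^*)\,,\qquad
J_{12}:\phi\mapsto(\phi_2^*,\phi_1^*,\phi_3^*)\,.
\ee

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}c@{\qquad}c@{\qquad}l}
\hline\hline
$G$ & tensors generating $\cC$ & $d_1$ & $d_2$ & $CP$ options\\
\hline
trivial & all $e_i$, $a_1$, $a_2$ & 9 & 81 & none, $J_0$\\
$\Z_2$ & all $e_i$, $a_3$, $b_3$ & 5 & 41 & none, $J_0$, $J_4$\\
$U(1)_2$ & all $e_i$, $a_3$ & 5 & 33 & none, $J_0$\\
$\Z_3$ & all $e_i$, $b_1$, $b_2$ & 3 & 27 & none, $J_0$\\
$\Z_2\times\Z_2$ & all $e_i$, $c_1$, $c_2$ & 3 & 21 & none, $J_0$, $J_4$\\
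$\Z_4$ & all $e_i$, $b_3$, $c_3$ & 3 & 21 & $J_0$\\
$U(1)_1$ & all $e_i$, $b_3$ & 3 & 19 & $J_0$\\
$U(1)\times\Z_2$ & all $e_i$, $c_3$ & 3 & 17 & $J_0$\\
$U(1)^2$ & all $e_i$ & 3 & 15 & $J_0$\\
\hline
$S_3$ & $e_3$, $b_1+b_2$ & 2 & 14 & none, $J_0$\\
$D_4$ & $e_3$, $b_3$, $c_3+c_3^\dagger$ & 2 & 11 & $J_0$\\
$O(2)$ & $e_3$, $b_3$ & 2 & 10 & $J_0$\\
$U(1)\circ V_4$ & $e_3$, $c_3+c_3^\dagger$ & 2 & 9 & $J_0$\\
$O(2)\times U(1)$ & $e_3$, $\Gamma$ & 2 & 8 & $J_0$\\
$U(2)$ & $e_3$ & 2 & 7 & $J_0$\\
\hline
$A_4$ & $\Gamma$, $\tau$, $\Omega$ & 1 & 7 & $J_{12}$\\
$\Delta(54)$ & $\Gamma_1$, $\Gamma_2$ & 1 & 5 & none, $J_0$\\
$S_4$ & $\Gamma$, $\tau$ & 1 & 4 & $J_0$\\
$\Sigma(36)$ & $\Gamma_1+\Gamma_2$ & 1 & 3 & $J_0$\\
$U(1)^2\rtimes S_3$ & $\Gamma$ & 1 & 3 & $J_0$\\
$SO(3)$ & $\tau$ & 1 & 3 & $J_0$\\
$SU(3)$ & only $\delta^a_b$ & 1 & 2 & $J_0$\\
\hline\hline
\end{tabular}
\caption{All symmetry groups of the 3HDM potential. In a suitable basis, $G$ is the stabilizer of the tensors in the second column, and $\hat G$ is generated by $G$ and one entry of the last column. Group names follow \cite{VI,KOR}.}
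\label{table}
\end{table}

\medskip\noindent{\bf Theorem 1.} {\em For every 3HDM potential, the space \eqref{closure} satisfies $\cR_2=\cT_2^{\hat G}$ and $\cC_2=\cT_2^G$. The groups which occur are exactly the 22 groups $G$ and the 31 groups $\hat G$ of Table~\ref{table}, counting the trivial group.}\medskip

The theorem yields {\bf Check-3HDM}, which can be run in any basis:
\begin{itemize}
\item Compute \eqref{closure} and look up $d_1$ and $d_2$ in Table~\ref{table}. This identifies $G$ unless $d_2=21$ or $d_2=3$.
\item If $d_2=21$, the part of $\cC_2$ commuting with $\sw$ has dimension 15 for $\Z_2\times\Z_2$ and 13 for $\Z_4$.
\item If $d_2=3$, the eigenvalue multiplicities of $\Lambda$ are $4+4$ for $\Sigma(36)$, $2+6$ for $U(1)^2\rtimes S_3$, and $3+5$ for $SO(3)$.
\item A $CP$ symmetry exists if and only if $\dim_\RR\cR_2=d_2$. For $\Z_2$ and $\Z_2\times\Z_2$, the option $J_4$ holds if and only if $\dim\cH=2$.
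\end{itemize}
No eigenvector is chosen at any step, and $\cR_2$ never has more than 162 real dimensions.

\subsection{Real tensors and the three cases}

The following observation settles the $CP$ properties in most cases.

\medskip\noindent{\bf Lemma 1.} {\em Let $V$ be invariant under a family group $H$. Suppose that, in some basis, $\cR$ contains tensors with real entries whose repeated contractions span $\cT_2^H$. Then $\cC_2=\cT_2^G$ and $\cR_2=\cT_2^{\hat G}$. Moreover, either $J_0$ is a symmetry in this basis, or there is no $CP$ symmetry.}\medskip

The first equality follows from $\cT_2^G\subseteq\cT_2^H\subseteq\cC_2\subseteq\cT_2^G$. This space has a basis of real tensors lying in $\cR_2$. If their real span is all of $\cR_2$, then $Y$ and $Z$ are real and (P4) applies. Otherwise $\cR_2$ contains both $T$ and $iT$ for some $T\ne0$. Then $i\,\Tr(T^\dagger T)\in\cR_0$, and (P3) applies.

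The proof of Theorem~1 splits according to $\cH$:
\begin{itemize}
\item[I.] some element of $\cH$ has three distinct eigenvalues;
\item[II.] in some basis, $\cH$ is spanned by $e_3$ and $P=e_1+e_2$;
\item[III.] $\cH=\RR\,\id$.
\end{itemize}
These cases are exhaustive. If I and III fail, $\cH$ contains a one-dimensional projector, which we take to be $e_3$. Let $M\in\cH$. The matrix $PMP+xe_3$ has three distinct eigenvalues for large $x$ unless $PMP\propto P$. The matrix $PMe_3+e_3MP$ has three distinct eigenvalues unless it vanishes. Hence II holds.

\section{Abelian groups}\label{sec-abelian}

\subsection{Family symmetries}\label{sec-rephasing}

In this subsection we assume only that $e_1,e_2,e_3\in\cC_1$. Then $G$ consists of rephasings. Multiplying each index by a projector $e_i$ isolates a single component, so $\cC_2$ is spanned by some of the 81 monomials $\kt{ab}\br{cd}$.

The 15 monomials which are neutral under rephasings are always present. The others fall into nine classes, represented by $a_i$, $b_i$, $c_i$, with 16, 4, and 2 members, respectively. Members of one class are obtained from each other by index permutations, hermitian conjugation, and tracing out or attaching a factor $e_j$. Thus a class is either wholly present or absent, and
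\be
d_2=15+16n_a+4n_b+2n_c\,,\label{count}
\ee
where $n_a,n_b,n_c$ count the classes present. Single contractions give four rules:
\begin{itemize}
\item Two of the $a$'s generate everything. Two of the $b$'s give the third, and so do two of the $c$'s.
\item $a_i$ gives $c_i=a_i\otimes a_i$.
\item $a_i$ and $b_j$ with $j\ne i$ give a second $a$. For example, $a_3$ turns $\kt{11}\br{23}$ into $\kt{11}\br{13}$.
\item For $j\neq i$, any two of $a_i,b_i,c_j$ give the third. For example, $a_3$ converts $\kt{33}\br{12}$ and $\kt{33}\br{11}$ into each other, and these two monomials give $\kt{11}\br{12}$.
\end{itemize}

If exactly one $a$ is present, say $a_3$, then $c_3$ is present, $b_1$ and $b_2$ are absent, and $b_3,c_1,c_2$ are all present or all absent. If no $a$ is present, then $b_i$ and $c_j$ can coexist only for $i=j$. Up to relabeling, nine sets remain. We list them with their stabilizers, writing $\omega=e^{2\pi i/3}$:
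\be
\begin{array}{ll@{\qquad}ll}
\mbox{all}: & \id\,, & \{b_3,c_3\}: & \langle\diag(i,-i,1)\rangle\,,\\
\{a_3,b_3,c_1,c_2,c_3\}: & \diag(1,1,\pm1)\,, & \{b_3\}: & \diag(e^{i\alpha},e^{-i\alpha},1)\,,\\
\{a_3,c_3\}: & \diag(1,1,e^{i\alpha})\,, & \{c_3\}: & \diag(1,\pm1,e^{i\alpha})\,,\\
\{b_1,b_2,b_3\}: & \langle\diag(\omega,\omega^2,1)\rangle\,, & \emptyset: & \diag(e^{i\alpha},e^{i\beta},1)\,,\\
\{c_1,c_2,c_3\}: & \diag(\pm1,\pm1,1)\,. & &
\end{array}\label{nine}
\ee
Each of these groups fixes no class outside its own set. Hence $\cC_2=\cT_2^G$, and \eqref{count} gives the first block of Table~\ref{table}. When $n_a=0$, the part commuting with $\sw$ has dimension $9+2n_b+2n_c$, which separates $\Z_2\times\Z_2$ from $\Z_4$.

\subsection{$CP$ symmetries}

In case I, the $e_i$ belong to $\cR_1$, so every monomial in $\cC$ has a non-zero multiple in $\cR$. Each set in \eqref{nine} is generated by at most two monomials, shown in Table~\ref{table}, whose rephasing charges are linearly independent. A rephasing makes their multiples real, and Lemma~1 applies.

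All nine groups are realized by taking a non-degenerate diagonal $Y$ and quartic terms from the classes in \eqref{nine}. A $CP$ symmetry must then be diagonal, so it exists exactly when all coefficients can be made real by rephasing. For the four sets on the right of \eqref{nine}, this is always possible. The five sets on the left have more classes than independent charges, and both outcomes occur.

\section{Groups with 2D representations}\label{sec-2D}

\subsection{The surviving couplings}

Consider case II, and let $i,j,k,l$ run over $1,2$. Identify the symmetric square $W$ of $\CC^2$ with symmetric matrices, and use the basis $w_\alpha=\sigma_\alpha\epsilon/\sqrt2$, where $\alpha=x,y,z$ and $\epsilon=i\sigma_y$. In this basis $SU(2)$ acts by real rotations, and $w_z=(\kt{12}+\kt{21})/\sqrt2$. We have
\be
\Tr_2\,\kt{w_\alpha}\br{w_\beta}=\tfrac12\big(\delta_{\alpha\beta}P+i\epsilon_{\alpha\beta\gamma}\sigma_\gamma\big)\,.\label{spin}
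\ee
Since $\cH$ is spanned by $P$ and $e_3$, every hermitian element of $\cR_2$ supported on $W$ is a real symmetric matrix in this basis.

The projectors $P$ and $e_3$ cut $Z$ into blocks, each of which lies in $\cR_2$. The form of $\cH$ forces $Z^{i3}_{j3}$ and $Z^{i3}_{3j}$ to be proportional to $\delta^i_j$. It also forces $Z^{i3}_{33}$ and both traces of $Z^{ij}_{k3}$ to vanish. In two dimensions these traces determine the antisymmetric part of $Z^{ij}_{k3}$, so that part vanishes too. Using $[Z,\sw]=0$, we find that only three blocks can break $U(2)$:
\be
A=\mbox{the block of $Z$ on $W$}\,,\qquad v^{ij}=Z^{ij}_{33}\,,\qquad \psi^{ij}_k=Z^{ij}_{k3}\,.
\ee
Here $v\in W$, and $\psi$ is a traceless map $\CC^2\to W$. Both $A$ and $vv^\dagger$ are real symmetric. Thus $v$ is a real vector times a phase, which can be absorbed in $\phi_3$.

Under $U(2)$, the space $\CC^3\otimes\CC^3$ decomposes as $3+2+2+1+1'$. There are therefore seven invariant tensors, and they are real combinations of products of $P$, $e_3$, and $\sw$.

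The next two subsections involve groups $H$ generated by a rephasing group $H_0$ and the exchange $\phi_1\leftrightarrow\phi_2$. The dimension of $\cT_2^H$ is the group average of $|\Tr\,U|^4$. Since $|\Tr\,U|=1$ outside $H_0$,
\be
\dim\cT_2^H=\tfrac12\big(\dim\cT_2^{H_0}+1\big)\,.\label{half}
\ee
A family transformation which fixes $P$ and $\Pi_z=\kt{w_z}\br{w_z}$ is diagonal or antidiagonal on the first two doublets. Hence, once $\Pi_z\in\cR_2$ and the exchange is a symmetry, $G$ is determined by its rephasing subgroup.

\subsection{$S_3$-symmetric 3HDM}

Let $\psi\ne0$. Since $\psi^\dagger\psi\propto P$, the operator $\psi\psi^\dagger$ is proportional to a real two-dimensional projector $\Pi_\perp$. Rotate its kernel to $w_z$. Then $\psi^{12}_k=0$, and tracelessness leaves only $\psi^{11}_2$ and $\psi^{22}_1$, which have equal moduli. After a rephasing, $b_1+b_2\in\cR_2$.

For any hermitian $M\in\cR_2$ supported on $W$, we have $\psi^\dagger M\psi\propto P$, so $\Pi_\perp M\Pi_\perp\propto\Pi_\perp$. Apply this also to $M\Pi_zM$, whose image has dimension at most one. We obtain $\Pi_\perp M\Pi_z=0$, so $M$ is a combination of $\Pi_z$ and $\Pi_\perp$. This holds for $A$ and for $vv^\dagger$, and in particular $v\propto w_z$.

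The potential is therefore invariant under $\diag(\omega,\omega^2,1)$ and the exchange, and $G=S_3$. By \eqref{half}, there are 14 invariant tensors. The closure contains the seven $U(2)$ invariants and $\Pi_z$. It contains four tensors given by $\psi$, its swapped version, and their conjugates. Finally, $\psi^{ik}_l\psi^{jl}_k$ gives $b_3^\dagger$ and hence $b_3$. These 14 tensors are real, and Lemma~1 applies. $CP$ is conserved exactly when the coefficient of $b_3$ in $Z$ is real.

\subsection{$U(2)$, $O(2)\times U(1)$, $U(1)\circ V_4$, $O(2)$, and $D_4$}

Let $\psi=0$, and let $v$ be zero or a real eigenvector of $A$. The matrices $A$ and $vv^\dagger$ commute, and with the identity on $W$ they generate an algebra of dimension $m\le3$. After a rotation, $v\propto w_z$, and this algebra is spanned by the first $m$ of the tensors
\be
\id_W\,,\qquad\Pi_z\,,\qquad\kt{w_y}\br{w_y}-\kt{w_x}\br{w_x}=c_3+c_3^\dagger\,.
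\ee
The potential is real and invariant under the exchange. We have found $6+m$ independent real tensors in $\cR_2$, and also $b_3$ and $b_3^\dagger$ if $v\ne0$.

For $m=1$, the group is $U(2)$. Otherwise, \eqref{nine} gives the rephasing subgroup $H_0$:
\begin{itemize}
\item for $v=0$ and $m=2,3$, it is $U(1)^2$ or $U(1)\times\Z_2$, so $G=O(2)\times U(1)$ or $U(1)\circ V_4$;
\item for $v\ne0$ and $m=2,3$, it is $U(1)_1$ or $\Z_4$, so $G=O(2)$ or $D_4$.
\end{itemize}
Equation~\eqref{half} gives the dimensions 8, 9, 10, and 11. They match the numbers of tensors found, so Lemma~1 applies.

\subsection{$CP$ symmetry of order 4}

Let $\psi=0$, and let the real vectors $v$ and $Av$ be linearly independent. The transformation $J_4$ acts antilinearly and sends $w_\alpha\mapsto-w_\alpha$ and $\kt{33}\mapsto-\kt{33}$. It is therefore a symmetry.

The commutator $[A,vv^\dagger]$ is antisymmetric and non-zero. By \eqref{spin}, its partial trace is $i$ times a non-zero real combination of Pauli matrices. Hence $\cC_1$ contains three orthogonal one-dimensional projectors. Section~\ref{sec-rephasing} gives $\cC_2=\cT_2^G$, and (P4) gives $\cR_2=\cT_2^{\hat G}$.

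A family symmetry induces a rotation which preserves $A$ and sends $(v,Av)$ to $\pm(v,Av)$. It is the identity or the rotation by $\pi$ about $v\times Av$. The identity gives $\diag(1,1,\pm1)$. The second rotation preserves $A$ exactly when $v\times Av$ is an eigenvector of $A$. In that case we align this axis with $w_z$ by an $SU(2)$ basis change, which commutes with $J_4$, and obtain the symmetries $\diag(1,-1,\pm1)$. Thus $G=\Z_2$ or $\Z_2\times\Z_2$. These are the two entries $J_4$ of Table~\ref{table}.

All situations of this section occur. One takes $Y=e_3$ and chooses $A$, $v$, $\psi$ as described; the resulting $S_3$ or $J_4$ symmetry enforces case II.

\section{Groups with 3D representations}\label{sec-3D}

\subsection{$SU(3)$ and $SO(3)$-symmetric 3HDMs}

In case III, we first show that $\cC_1=\CC\,\id$. Let $M\in\cR_1$ be antihermitian and non-zero. Since $M^2\in\cH$, its three eigenvalues are $\pm ix$ with $x\ne0$. Its trace is then imaginary and non-zero. Thus $i\in\cR_0$, so $iM\in\cH$ and $M\propto\id$.

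An operator on the antisymmetric square of $\CC^3$ is determined by its partial trace, so $Z$ is scalar there. It remains to study $Z$ on the six-dimensional symmetric square. Every sum $Q$ of its spectral projectors belongs to $\cR_2$ and satisfies $\Tr_2Q\propto\id$. The following lemma, proved in Appendix~\ref{app-projectors}, turns this condition into a symmetry.\footnote{A related classification, that of vertex-transitive quantum graphs on $3\times3$ matrices, is given in \cite{Hayes}. There a large symmetry group is assumed, whereas here its existence has to be proved.}

\medskip\noindent{\bf Lemma 2.} {\em Let $Q$ be an orthogonal projector on a subspace of the symmetric square of $\CC^3$, with $\Tr_2Q\propto\id$. In a suitable basis, $Q=\tau/3$ if $\Tr\,Q=1$, and $Q=\Gamma-\tau/3$ if $\Tr\,Q=2$. If $\Tr\,Q=3$, then in a suitable basis $Q$ is invariant under the group $\Delta(54)$, generated by permutations and $\diag(1,\omega,\omega^2)$.}\medskip

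The eigenvalue multiplicities form a partition of 6. This partition is $6$, or $1+5$, or $3+3$, or some of its parts add up to 2.

For the partition $6$, the closure is spanned by $\id$ and $\sw$, and $G=SU(3)$. For $1+5$, we have $\tau\in\cR_2$, and $Z$ is a real combination of $\id,\sw,\tau$. The stabilizer of $\tau$ is $SO(3)$. The $3\times3$ matrices decompose under these groups as $1+8$ and $1+3+5$, so there are two and three invariant tensors. Lemma~1 applies in both cases.

\subsection{$A_4$ and $S_4$-symmetric 3HDMs}

If some parts add up to 2, then $Q=\Gamma-\tau/3\in\cR_2$. The map $\tilde\Gamma$ projects on diagonal matrices, and $\tilde\tau$ is transposition. Hence $\tilde Q$ has eigenvalue $2/3$ on diagonal matrices and $\pm1/3$ on off-diagonal ones. It follows that $\Gamma,\tau\in\cR_2$.

The product $\tau\star T$ exchanges an upper and a lower index of $T$. All permutations of the four indices of $Z$ therefore give elements of $\cR_2$. Let $T_{abcd}$ be any of them. Contractions with $\Gamma$ and $\tau$ show that the matrices
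\be
T_{aaab}\quad\mbox{(no sum)}\qquad\mbox{and}\qquad\sum_aT_{aabc}
\ee
lie in $\cC_1$, so both are proportional to $\id$. The first shows that $T_{aaaa}$ is constant and that $T_{aaab}=0$ for $a\ne b$. The second then shows that $T_{aabc}=0$ for distinct $a,b,c$.

It also shows that all row and column sums of the matrix $T_{aabb}$ are equal. A $3\times3$ matrix with this property and a constant diagonal is circulant. Using hermiticity and $[Z,\sw]=0$, we obtain
\be
Z=x_1\id+x_2\sw+x_3\tau+x_4\Gamma+i\kappa\,(\Omega-\Omega^\dagger)\,,\qquad x_j,\kappa\in\RR\,.\label{A4}
\ee

The stabilizer of $\Gamma$ and $\tau$ is $S_4$, the group of signed permutations modulo the overall sign. Under it, the $3\times3$ matrices decompose as $1+2+3+3'$. For $\kappa=0$, the four tensors $\id,\sw,\tau,\Gamma$ therefore span $\cT_2^G$, and Lemma~1 applies.

For $\kappa\ne0$, we also have $\Omega\in\cC_2$, since $\Omega+\Omega^\dagger=\tau-\Gamma$. Thus $G=A_4$. The decomposition $1+1'+1''+3+3$ gives seven invariant tensors. The three new ones are index permutations of $\Omega$, so $\cC_2=\cT_2^G$. The transformation $J_{12}$ preserves \eqref{A4}, and (P4) applies.

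\subsection{$U(1)^2\rtimes S_3$, $\Sigma(36)$, and $\Delta(54)$-symmetric 3HDMs}\label{sec-54}

For the partition $3+3$, Lemma~2 shows that $Z$ is invariant under $\Delta(54)$. Let $C=\diag(1,\omega,\omega^2)$, and let $B$ be the cyclic shift. The traceless matrices split into four inequivalent doublets $\mathfrak h_1,\dots,\mathfrak h_4$. They are spanned by $C$, $B$, $BC$, $BC^2$, each together with its hermitian conjugate.

Each $\mathfrak h_k$ is diagonal in one orthonormal basis. Let $\Gamma_k$ be the tensor $\Gamma$ built on that basis, so that $\tilde\Gamma_k$ projects on $\CC\id\oplus\mathfrak h_k$. There are five invariant tensors, and
\be
Z=y_0\id+\sum_{k=1}^4y_k\Gamma_k\,,\qquad y_k\in\RR\,,\qquad\sum_{k=1}^4\Gamma_k=\id+\sw\,.\label{D54}
\ee
The map $\tilde Z$ has eigenvalue $y_k$ on $\mathfrak h_k$. Hence the sum of all $\Gamma_k$ with a given value of $y_k$ lies in $\cR_2$.

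Since the $\mathfrak h_k$ are mutually orthogonal, the matrix connecting any two of the four bases has entries of equal modulus. Up to permutations and phases it is the Fourier matrix, because three unit complex numbers with zero sum are proportional to $1,\omega,\omega^2$ in some order. Any chosen pair of the $\Gamma_k$ can therefore be brought to $\Gamma_1,\Gamma_2$. These two tensors are real, while complex conjugation exchanges $\Gamma_3$ and $\Gamma_4$.

The stabilizer of $\Gamma_1$ is the group $U(1)^2\rtimes S_3$ of monomial matrices. A diagonal matrix preserves the space of circulant matrices only if it is proportional to a power of $C$. The common stabilizer of $\Gamma_1$ and $\Gamma_2$ is thus $\Delta(54)$. The numbers $y_1,\dots,y_4$ are not all equal, and three patterns remain.

{\em Three of them coincide.} Then $Z$ is a combination of $\id,\sw,\Gamma_1$, and $G=U(1)^2\rtimes S_3$. The decomposition $1+2+6$ gives three invariant tensors.

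{\em They form two equal pairs.} Then $Z$ is a combination of $\id,\sw,\Gamma_1+\Gamma_2$, and $G$ preserves the space of sums of a diagonal and a circulant matrix. A projector $zz^\dagger$ in this space has $|z_1z_2|=|z_2z_3|=|z_3z_1|$, so it is diagonal or circulant. Hence $G$ preserves or exchanges the two bases. The Fourier matrix exchanges them, and together with $\Delta(54)$ it generates $G=\Sigma(36)$. The decomposition $1+4+4$ gives three invariant tensors.

{\em At least two of them are not repeated.} Then $\Gamma_1,\Gamma_2\in\cR_2$, and $G=\Delta(54)$. The image of $\Gamma_1$ is irreducible and $\Tr(\Gamma_1\Gamma_2)=1$, so $\Gamma_1\Gamma_2\Gamma_1=\Gamma_1/3$. The two projectors therefore do not commute, and they generate an algebra of dimension at least four on the symmetric square. Adding $\id-\sw$ gives all five invariant tensors.

Lemma~1 applies to all three patterns. $CP$ is violated only in the last one, when $y_3\ne y_4$. Each group in this section is realized by $Y=0$ and the corresponding $Z$ displayed above. This completes the proof of Theorem~1.

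\section{Beyond three doublets}\label{sec-N}

\subsection{The check for any $N$}

The preceding proof is specific to $N=3$, but the construction extends to any $N$ if the width is increased. Let $n_i$ be the multiplicities of the eigenvalues of $Y$, and put
\be
n=\sum_in_i^2\le N^2\,.
\ee

\medskip\noindent{\bf Theorem 2.} {\em For every NHDM potential, the closure of width $K\ge2n+N+2+2\ell$ satisfies $\cR_\ell=\cT_\ell^{\hat G}$ and $\cC_\ell=\cT_\ell^G$.}\medskip

For $\ell=2$, the width $2n+N+6$ thus produces the most general potential having all the symmetries of the given one. A non-trivial family symmetry exists exactly when $\cC_1\ne\cT_1$. A $CP$ symmetry of any order exists exactly when $\cR_0=\RR$. No list of candidate groups is needed.

To compare $\hat G$ with a prescribed group, we use a companion statement. Both are proved in Appendix~\ref{app-N}.

\medskip\noindent{\bf Proposition.} {\em Let $(Y,W_1,W_2,\dots)$ and $(Y',W_1',W_2',\dots)$ be finite lists of hermitian tensors of matching ranks at most $r$, where $Y$ and $Y'$ are matrices, possibly zero. Let $K\ge r(n+1)+N$. If each sequence of contractions of width $K$ which ends in a scalar gives the same value for both lists, then the lists are related by a basis change.}\medskip

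The hypothesis can be tested in finitely many steps. One computes the closure of pairs of tensors, applying each operation to both members, and checks that every resulting pair of scalars has equal entries.

Let $H$ be a realizable group, that is, the full symmetry group of some potential. Choose an orthonormal basis $T_\alpha$ of the hermitian $H$-invariant tensors of rank 2, and put $\Xi_H=\sum_\alpha T_\alpha\otimes T_\alpha$. This rank-4 tensor is the projector on their span. By (P1), the span determines $H$. Two realizable groups are therefore related by a basis change if and only if their tensors $\Xi$ are. We arrive at {\bf Check-NHDM}:
\begin{itemize}
\item compute $\cR_2$ at width $2n+N+6$, and build $\Xi_{\hat G}$ from its hermitian part;
\item compare the scalars generated by $\Xi_{\hat G}$ and by $\Xi_H$ at width $4N^2+N+4$.
\end{itemize}
They agree if and only if the full symmetry group of the potential is $H$ in some basis. This covers finite and continuous groups, with or without $CP$, and all degeneracies.

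\subsection{The width must grow with $N$}

If the $n_i$ are bounded, Theorem~2 gives $K=O(N)$. We now show that this order is optimal.

Cai, F\"urer and Immerman \cite{CFI} constructed, for each $k$, two non-isomorphic connected colored graphs with $O(k)$ vertices and at most four vertices of each color, which satisfy the same sentences of $k$-variable logic with counting. Equivalently, the player who matches the graphs wins the corresponding $k$-pebble game. Playing this strategy in both directions shows that, in the disjoint union, a vertex of the first graph satisfies the same $k$-variable formulas as some vertex of the second.

Introduce one doublet for each vertex of the union. Let $Y$ be diagonal, with one value for each color, so that $n_i\le8$. Let
\be
Z=N\sum_a\kt{aa}\br{aa}+\sum_{a\sim b}\kt{ab}\br{ab}\,,
\ee
where $a\sim b$ denotes adjacency. The image of $\tilde Z$ is the space of diagonal matrices. Every family symmetry is thus a rephasing times a graph automorphism, and it fixes the projector on the first graph.

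A contraction of width $K$ involves at most $4K$ indices. By induction, summing over one index at a time, each entry of a tensor in the closure depends only on the $4K$-variable counting formulas satisfied by its indices. If $4K\le k$, the projector on the first graph is therefore not in $\cC_1$. Since $N=O(k)$, there is a constant $c>0$ such that widths $K\le cN$ fail for infinitely many $N$.

\section{Conclusions and outlook}

We have shown that the full symmetry group of a 3HDM potential is determined by the closure of its couplings under two matrix products. The resulting check covers the groups treated in \cite{VI}, the three groups absent there, and every $CP$ option. It applies unchanged to degenerate potentials. Its proof also settles the completeness question of \cite{KOR} for family and generalized $CP$ transformations: there are 31 symmetry types.

For any number of doublets, a width quadratic in $N$ is sufficient, and a width linear in $N$ is necessary. The two bounds have the same order when the mass degeneracies are bounded.

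Several limitations remain. The general bound involves spaces of dimension $N^{2K}$, so it does not yet give a practical algorithm for $N\ge4$. Finding the smallest sufficient width for the 4HDM is a natural next step. All statements concern exact symmetries; a floating-point implementation would need a tolerance for ranks, which we have not studied. Transformations other than unitary and antiunitary mixing of the doublets, such as custodial ones, are not covered.

\appendix

\section{Projectors with scalar partial trace}\label{app-projectors}

Here we prove Lemma~2. Represent an orthonormal basis of the image of $Q$ by symmetric matrices $s_j$. They transform as $s_j\mapsto Us_jU^T$, and $\Tr_2Q=\sum_js_js_j^\dagger$. By the Takagi factorization, any one of them can be made diagonal and non-negative.

\subsection{1D and 2D subspaces}

If $\Tr\,Q=1$, this gives $s_1=\id/\sqrt3$ and $Q=\tau/3$.

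If $\Tr\,Q=2$, the span of $s_1,s_2$ contains a non-zero singular matrix. We may therefore take $s_1=\diag(\rho_1,\rho_2,0)$ with $\rho_1^2+\rho_2^2=1$. Then
\be
s_2s_2^\dagger=D=\diag\big(\tfrac23-\rho_1^2,\ \tfrac23-\rho_2^2,\ \tfrac23\big)\,.
\ee
Since $D\ge0$, both $\rho_j$ are non-zero. Since $s_2$ is symmetric and $D$ is real, we also have $s_2^\dagger s_2=D$, so $s_2$ commutes with $D$.

If $\rho_1\ne\rho_2$, then $s_2$ is diagonal. Otherwise it is block-diagonal, and its $2\times2$ block is proportional to a symmetric unitary matrix. The real and imaginary parts of this block commute, so a real rotation diagonalizes it without changing $s_1$. In either case $Q=\Gamma-\kt z\br z$ with $\kt z=\sum_az_a\kt{aa}$. The partial trace gives $|z_a|^2=1/3$, and a rephasing gives $Q=\Gamma-\tau/3$.

\subsection{3D subspaces}

The three-dimensional subspaces of the symmetric square form a Grassmannian $\mathrm{Gr}$ of complex dimension 9. The moment map of its $SU(3)$ action is proportional to the traceless part of $\Tr_2Q$. We use the Kempf--Ness theorem \cite{KN,MFK} in the following form.
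\begin{itemize}
\item Zeros of the moment map are semistable. The quotient map induces a bijection from their $SU(3)$ orbits to the irreducible projective variety $\mathrm{Gr}/\!/SL(3,\CC)$.
\item The stabilizer of a zero in $SL(3,\CC)$ is the complexification of its stabilizer in $SU(3)$.
\end{itemize}

For $[\mu:\nu]\in\mathbb P^1$, consider the subspace spanned by
\be
\mu\kt{aa}+\nu\big(\kt{bc}+\kt{cb}\big)\,,\qquad\{a,b,c\}=\{1,2,3\}\,.\label{Hesse}
\ee
These subspaces are the classical Hesse nets of conics, see \cite{Wall}. They are invariant under $\Delta(54)$, so by Schur's lemma they are zeros of the moment map.

Normalize $|\mu|^2+2|\nu|^2=1$. From $\tilde Q(M)=\sum_js_jM^Ts_j^\dagger$, the eigenvalues of $\tilde Q$ on the four spaces $\mathfrak h_k$ are
\be
|\mu|^2-|\nu|^2\,,\qquad|\nu|^2+2\,\mathrm{Re}(\omega^j\mu\nu^*)\,,\quad j=0,1,2\,.\label{spectrum}
\ee
For generic $[\mu:\nu]$ they are distinct. The unitary stabilizer then fixes $\Gamma_1$ and $\Gamma_2$, and is finite. Hence a generic $SL(3,\CC)$ orbit in $\mathrm{Gr}$ has dimension 8, and the quotient has dimension at most 1.

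The family \eqref{Hesse} defines a morphism from $\mathbb P^1$ to the quotient. It is not constant, because the spectrum \eqref{spectrum} varies and is an $SU(3)$ invariant. Its image is closed, so it is surjective. Every zero of the moment map is therefore unitarily equivalent to \eqref{Hesse}, as claimed.

\section{Bounding the width}\label{app-N}

We turn the closure into a positive functional on polynomials of bounded degree, as in the moment method \cite{Lasserre}. A division theorem then shows that this functional detects the exact symmetries. The use of that theorem for effective forms of the Nullstellensatz goes back to \cite{Brownawell,EL}.

\subsection{A cancellation lemma}

We need the following theorem of Skoda \cite[Th\'eor\`eme 1]{Skoda}. Let $g_1,\dots,g_p$ and $h$ be holomorphic on the unit ball of $\CC^n$, and let $\varphi$ be plurisubharmonic there. Put $t=\min(n,p-1)$, and let $\alpha>1$. If $\int|h|^2|g|^{-2\alpha t-2}e^{-\varphi}<\infty$, then $h=\sum_ig_ih_i$ with holomorphic $h_i$ satisfying $\int|h_i|^2|g|^{-2\alpha t}e^{-\varphi}<\infty$.

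Let $\cP_j$ be the space of homogeneous polynomials of degree $j$ in $x_1,\dots,x_n$, with $n\ge2$.

\medskip\noindent{\bf Lemma 3.} {\em Let $r,e\ge1$, and let $u\in\cP_e$ vanish at all common zeros of $q_1,\dots,q_p\in\cP_r$. Let $\cI_j\subseteq\cP_j$, for $0\le j\le r(n+1)+e$, be subspaces such that, within this range of degrees,
\be
q_i\in\cI_r\,,\qquad x_a\cI_j\subseteq\cI_{j+1}\,,\qquad uh\in\cI_{j+e}\ \Rightarrow\ h\in\cI_j\,.\label{rules}
\ee
Then $1\in\cI_0$.}\medskip

If $u=0$, the last rule gives the claim. Otherwise $q\not\equiv0$, and the Nullstellensatz gives an integer $M\ge1$ with $|u|^M\le\mathrm{const}\cdot|q|$ on the ball. For $s\ge0$, define
\be
\cF_j(s)=\Big\{h\in\cP_j:\ \int_{|x|<1}|h|^2|q|^{-2s}<\infty\Big\}\,.
\ee
These spaces have three properties.
\begin{itemize}
\item[(a)] $u\,\cF_j(s)\subseteq\cF_{j+e}(s+1/M)$, by the bound on $|u|$.
\item[(b)] If $s>n+1$, then $\cF_j(s)\subseteq\sum_iq_i\cP_{j-r}$. Apply Skoda's theorem with $g=q$, $\varphi=0$, and $\alpha t+1\le s$, and keep the Taylor terms of degree $j$.
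\item[(c)] If $j>sr$, then $\cF_j(s)\subseteq\sum_ax_a\cF_{j-1}(s)$.
\end{itemize}

To prove (c), take $g=x$ and $\varphi=2s\log|q|$. The integrand in the hypothesis of Skoda's theorem is integrable over the unit sphere. It is homogeneous of degree $2(j-sr)-2\alpha(n-1)-2$, which exceeds $-2n$ for $\alpha$ close to 1. The theorem gives $h=\sum_ax_ah_a$ with $\int|h_a|^2|q|^{-2s}<\infty$. The Taylor term of degree $j-1$ of $h_a$ is a Fourier component under $x\mapsto e^{i\theta}x$. The weight is invariant under these rotations, so this term lies in $\cF_{j-1}(s)$.

We now show that $\cF_j(s)\subseteq\cI_j$ for all allowed $j$, lowering $s$ from $n+1+1/M$ to $0$ in steps of $1/M$. The first value is covered by (b). Let $s\le n+1$, and assume the claim for $s+1/M$. For $j\le sr$, the degree $j+e$ is allowed, so (a) and the last rule in \eqref{rules} give the claim. For larger $j$, it follows from (c) by induction on $j$. Finally, $1\in\cF_0(0)$, which proves the lemma.

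\subsection{A positive functional}

Take two lists as in the Proposition, with equal scalars, and let $\cC$ and $\cC'$ be their complex closures of width $K$. The scalar product of two contractions is itself one of these scalars. Replacing each tensor of the first list by its partner therefore defines a linear isometry $\theta:\cC_k\to\cC'_k$. It respects contractions and hermitian conjugation.

Let $\Pi$ be the orthogonal projector from $\cT_k$ to $\cC_k$, and put $\Theta=\theta\Pi$. If $D$ belongs to $\cC$ and the total rank is at most $K$, then
\be
\Theta(T\otimes D)=\Theta(T)\otimes\theta(D)\,.\label{factor}
\ee
Indeed, $\Pi(T)\otimes D$ lies in $\cC$. The difference $(T-\Pi T)\otimes D$ is orthogonal to $\cC$, because contracting an element of $\cC$ with $D^\dagger$ gives another element of $\cC$.

Let $X$ be an $N\times N$ matrix of complex variables. On polynomials homogeneous of degree $k\le K$ in both $X$ and $X^*$, define a linear functional entry by entry:
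\be
\EE\big[X^{\otimes k}\,T\,X^{\dagger\otimes k}\big]=\Theta(T)\,,\qquad T\in\cT_k\,.
\ee
This is well defined because $\Theta$ commutes with left and right multiplication by index permutations. Take $D$ in \eqref{factor} to be $\delta^a_b$, or the antisymmetrizer of $N$ indices. As long as degrees stay within $K$, we obtain
\be
\EE[1]=1\,,\qquad\EE\big[f\,\Tr(XX^\dagger)\big]=N\,\EE[f]\,,\qquad\EE\big[f\,|\det X|^2\big]=\EE[f]\,.\label{identities}
\ee

The functional is positive: $\EE|h|^2\ge0$ whenever $h$ has degree $i$ in $X$ and degree $j$ in $X^*$, with $k=i+j\le K$. To see this, transpose the last $j$ index pairs of all rank-$k$ tensors. The product of two partially transposed tensors is again a contraction. Hence $\cC_k$ becomes a unital $*$-algebra of matrices, and $\theta$ a $*$-homomorphism. The orthogonal projector on such an algebra is the average of conjugations by the unitary elements of its commutant. Thus the partially transposed $\Theta$ is completely positive, and its Choi matrix is positive semidefinite \cite{Choi}. The entries of that matrix are $\EE[f_1f_2^*]$, where $f_1,f_2$ run over the entries of $X^{\otimes i}\otimes X^{*\otimes j}$. This proves positivity.

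Call a homogeneous polynomial $h(X)$ of degree at most $K$ {\em null} if $\EE|h|^2=0$. By the Cauchy--Schwarz inequality, null polynomials of a given degree form a subspace. For homogeneous $h$ and $F$, the following rules hold within degree $K$.
\begin{itemize}
\item[(N1)] If $h$ is null, so is $X^a_b\,h$. If $h\det X$ is null, so is $h$. Both follow from \eqref{identities} and positivity.
\item[(N2)] If $F^2h$ is null, so is $Fh$. Apply Cauchy--Schwarz to $|F|^2h$ and $(\Tr(XX^\dagger)/N)^{\deg F}h$. This gives $(\EE|Fh|^2)^2\le\EE|F^2h|^2\,\EE|h|^2$.
\item[(N3)] For partners $W,W'$ of rank $k$ in the lists, including $Y,Y'$, all entries of $X^{\otimes k}W-W'X^{\otimes k}$ are null. Applying $\EE$ to the squared norm of this tensor gives $\Tr\,W'^2-2\Tr\,W'^2+\Tr\,W'^2=0$.
\end{itemize}

\subsection{Proofs of the Proposition and Theorem 2}

The matrices $Y$ and $Y'$ have equal traces of powers, so we may take them equal and diagonal. By (N3), every entry $X^a_b$ linking different eigenspaces is null. By (N1), setting these entries to zero changes any polynomial by a null one. We can thus work with block-diagonal $X$, which has $n$ entries.

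Let $q_i$ be the polynomials in (N3), multiplied where needed by all monomials which raise their degree to $r$. Let $F\in\cP_\ell$ vanish on every invertible solution of $q(X)=0$. We claim that
\be
F\ \mbox{is null whenever}\ K\ge r(n+1)+N+2\ell\,.\label{claim}
\ee
Put $u=F\det X$ and $\cI_j=\{h\in\cP_j:\ Fh\mbox{ is null}\}$, for $j\le r(n+1)+N+\ell$. The polynomial $u$ vanishes at all zeros of $q$, and (N1)--(N3) give \eqref{rules}. Lemma~3 yields $1\in\cI_0$, which is \eqref{claim}.

Next, let $X$ be an invertible solution, with polar decomposition $X=U|X|$. The relation $X^{\otimes k}W=W'X^{\otimes k}$ and its hermitian conjugate show that $(X^\dagger X)^{\otimes k}$ commutes with $W$. So do all its complex powers. Hence $U$ maps the first list to the second, and the unitary matrices $|X|^{it}$, $t\in\RR$, fix the first list.

For the Proposition, suppose there were no invertible solution. Then \eqref{claim} with $F=1$ would give $\EE[1]=0$, contradicting \eqref{identities}. A solution therefore exists, and its unitary factor is the required basis change.

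For Theorem~2, take both lists equal to $(Y,Z)$, so that $r=2$ and $\Theta=\Pi$. Let $T\in\cT_\ell^G$. For any invertible solution, $U$ and all $|X|^{it}$ belong to $G$, so $X^{\otimes\ell}$ commutes with $T$. By \eqref{claim}, the entries of the commutator are null, and
\be
0=\EE\,\big\|X^{\otimes\ell}T-TX^{\otimes\ell}\big\|^2=2\|T\|^2-2\|\Pi T\|^2\,.
\ee
Thus $T\in\cC_\ell$, which proves $\cC_\ell=\cT_\ell^G$.

If $\cR_0=\CC$, then (P3) gives $\hat G=G$ and $\cR_\ell=\cC_\ell$. If $\cR_0=\RR$, the lists $(Y,Z)$ and $(Y^*,Z^*)$ have equal scalars. By the Proposition they are related by a basis change, which means that a $CP$ symmetry exists. Property (P4) then gives $\cR_\ell=\cT_\ell^{\hat G}$ and completes the proof.

\end{document}
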